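\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator\UCA{UCA}
\DeclareMathOperator\CA{CA}
\DeclareMathOperator\UCAN{UCAN}
\DeclareMathOperator\CAN{CAN}
\DeclareMathOperator\PG{PG}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the Excess of Small Strength-$2$ Covering Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A covering array of strength $2$ on $v$ symbols has at least $v^2$
rows, and the number of further rows is its \emph{excess}. The excess
can vanish only if the number $k$ of columns is at most $v+1$. For
$k=\lceil\kappa v\rceil$ with $\kappa>1$ fixed, the published
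constructions have excess of order $v^2$, whereas an inequality of
Kokkala, Meagher, Naserasr, Nurmela, \"Osterg\aa rd and Stevens gives a
lower bound of order $v^{3/2}$ for uniform arrays. We show that the
lower bound has the right order. For every $\kappa>1$, the least
possible excess is $\Theta(v^{3/2})$ when $v$ is the square of a prime
power, and $v^{3/2+o(1)}$ for almost all $v$. For all $v$ it is at most
$v^{1.525+o(1)}$. For instance, for every prime power $q$ there is a
covering array with $q^2$ symbols, $2q^2-2q$ columns and $q^4+6q^3$
rows. All of these arrays are uniform, so in this range the conjecture
of Meagher and Stevens on uniform covering arrays holds up to a
constant factor in the excess when $v$ is the square of a prime power.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{covering array} $\CA(N;k,v)$ of strength $2$ has $N$ rows, $k$
columns and entries from a set of $v$ symbols, and any two of its
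columns contain each of the $v^2$ ordered pairs of symbols in some row.
It is \emph{uniform}, and is then written $\UCA(N;k,v)$, if within each
column the frequencies of any two symbols differ by at most one. We
write $\CAN(k,v)$ and $\UCAN(k,v)$ for the least number of rows of a
covering array and of a uniform covering array, and we call $N-v^2$ the
\emph{excess} of the array. See \cite{col0} for a survey.

The function $\CAN(k,v)$ is understood at two extremes. Arrays of
excess zero are orthogonal arrays. They have at most $v+1$ columns, and
this number is attained when $v$ is a prime power. At the other
extreme, Gargano, K\"orner and Vaccaro \cite{gkv} proved that
$\CAN(k,v)\sim\frac v2\log_2k$ when $v$ is fixed and $k\to\infty$. Our
subject is the range just beyond orthogonal arrays, where
$k=\lceil\kappa v\rceil$ for a constant $\kappa>1$.

Several constructions apply in this range. When $v$ is a prime power,
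the product of two orthogonal arrays has $2v^2-v$ rows
\cite{products,ste3}. Colbourn's projection \cite{proj} gives a
$\CA(q^2-x;q+1+x,q-x)$ for prime powers $q$, which means about
$(\kappa+1)^2v^2/4$ rows. The group construction of Meagher and Stevens
\cite{mea1} gives $k(v-1)+1$ rows for certain small parameters. As far
as we know, every published construction has excess at least
$c(\kappa)v^2$, with $c(\kappa)>0$.

In the other direction, Kokkala, Meagher, Naserasr, Nurmela,
\"Osterg\aa rd and Stevens \cite[Theorem 1]{KMNNOS} proved an
inequality for uniform arrays. If a $\UCA(N;k,v)$ has excess $e$, and
$i$ is the remainder of $N$ modulo $v$, their inequality can be
rearranged as
\[
k(k-1)e(e+v)+2v(k-1)N+k(k-3)i(v-i)\ \geq\ 2(k-v)N^2 .
\]
For $k=\lceil\kappa v\rceil$ and $v\to\infty$ it follows that
\begin{equation}\label{eq:old}
\UCAN(k,v)\ \geq\ v^2+
\left(\frac{\sqrt{2(\kappa-1)}}{\kappa}-o(1)\right)v^{3/2}.
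\end{equation}
Their work was motivated by a conjecture of Meagher and Stevens
\cite{mea0}.

\begin{conjecture}\label{conj:uca}
For all $k$ and $v$, $\UCAN(k,v)=\CAN(k,v)$.
\end{conjecture}

These results place the exponent of the excess between $3/2$ and $2$.
We show that it is $3/2$.

\begin{theorem}\label{thm:main}
Fix $\kappa>1$ and let $k=\lceil\kappa v\rceil$. There are constants
$c,C>0$, depending only on $\kappa$, for which the following hold.
\begin{enumerate}
\item If $v$ is the square of a sufficiently large prime power, then
\[
v^2+cv^{3/2}\leq\CAN(k,v)\leq\UCAN(k,v)\leq v^2+Cv^{3/2}.
\]
\item For all $v$ outside a set of integers of density zero,
\[
v^2+cv^{3/2}\leq\CAN(k,v)\leq\UCAN(k,v)\leq v^2+Cv^{3/2}\log v.
\]
\item For every $\varepsilon>0$ and all sufficiently large $v$,
\[
v^2+cv^{3/2}\leq\CAN(k,v)\leq\UCAN(k,v)\leq v^2+v^{61/40+\varepsilon}.
\]
\end{enumerate}
\end{theorem}

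The contribution of this paper is the upper bounds. They show in
particular that \eqref{eq:old} is sharp up to a constant factor in the
excess, for every $\kappa>1$. The lower bound is a version of
\eqref{eq:old} without the assumption of uniformity. It follows from a
standard rank argument, which we include in Section~\ref{sec:lower} to
keep the paper self-contained. The construction for squares of prime
powers is in Section~\ref{sec:con}, and it is carried over to other
alphabet sizes in Section~\ref{sec:other}.
Section~\ref{sec:discussion} summarizes the bounds and states what
remains open.

\section{A lower bound for small covering arrays}\label{sec:lower}

A \emph{class} of an array is the set of rows in which a given column
has a given symbol. The following proof compares the trace and the rank
of a matrix, as in the proof of Welch's bound \cite{welch}.

\begin{lemma}\label{lem:lower}
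Fix $\kappa>1$ and let $\delta=(\kappa-1)/(2\kappa)$. As $v\to\infty$,
\[
\CAN(\lceil\kappa v\rceil,v)\geq v^2+(\delta^{3/2}-o(1))v^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $k=\lceil\kappa v\rceil$ and consider a $\CA(N;k,v)$ with excess
$e$. We may assume that $e\leq v^{3/2}$. Each class $A$ has size
$v+m_A$ with $m_A\geq0$, and in each column the numbers $m_A$ sum to
$e$. Put $M=e/(\delta v)$. At most $\delta v$ classes of a column have
$m_A>M$. So the number $n$ of classes with $m_A\leq M$ satisfies
\[
n\geq(1-\delta)kv\geq\frac{\kappa+1}{2}\,v^2 .
\]

Let $D$ be the symmetric matrix indexed by these $n$ classes, with
entries $D_{A,A'}=|A\cap A'|-1$. Its rank is at most $N+1$, and its
trace is at least $n(v-1)$. Consider the row of $D$ indexed by $A$. The
diagonal entry is at most $v+M$, and the other classes in the column of
$A$ give entries $-1$. The classes in any other column give nonnegative
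entries whose sum is at most $m_A$, so their squares sum to at most
$M^2$. The inequality $(\tr D)^2\leq\rank(D)\tr(D^2)$ therefore gives
\[
n(v-1)^2\leq(N+1)\bigl((v+M)^2+v+kM^2\bigr).
\]
Since $N=(1+o(1))v^2$ and $M=O(\sqrt v)$, we get
$(\kappa+1)/2\leq1+\kappa M^2/v+o(1)$. Hence
$M^2\geq(\delta-o(1))v$, and the result follows from $e=\delta vM$.
\end{proof}

\section{Constructing covering arrays}\label{sec:con}

We take the points of an affine plane of order $q$ as symbols and place
a small array on each nonvertical line. This way of composing designs
goes back to Bose, Shrikhande and Parker \cite{bsp}; see \cite{ste3}
for covering arrays. The columns of each small array are pencils of
lines in a second plane. Their centres need not be collinear, a feature
that is also present in projection \cite{proj}.

Two such pencils share a line, and for this reason two columns of the
composed array miss on the order of $q^3$ pairs of symbols. The missing
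pairs depend on the two columns. The main point is that, when the
pencils are suitably labelled, a single set of $O(q^3)$ further rows
supplies the missing pairs for all pairs of columns at once.

\subsection{Arrays from tangency sets}

Call $T\subseteq\F_q^2$ a \emph{tangency set} if each point of $T$ lies
on a nonvertical line that contains no other point of $T$. This is an
affine form of a notion from \cite{bruen}. Explicitly, for each
$(i,\beta)\in T$ there is a slope $\gamma\in\F_q$ such that
\begin{equation}\label{eq:tangent}
(j,\ \beta+(j-i)\gamma)\notin T\qquad\text{for all }j\neq i.
\end{equation}

\begin{theorem}\label{thm:con}
Let $q$ be a prime power, let $I\subseteq\F_q$ have $s$ elements, and
let $T\subseteq I\times\F_q$ be a nonempty tangency set. Then there
exists a
\[
\UCA\bigl(q^4+(s+4)q^3;\ q|T|,\ q^2\bigr).
\]
\end{theorem}

\begin{proof}
The symbols are the pairs $(a,b)\in\F_q^2$. The columns are the triples
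$x=(i,\alpha,\beta)$ with $(i,\beta)\in T$ and $\alpha\in\F_q$. For
each column $x$, fix a slope $\gamma_x$ that satisfies
\eqref{eq:tangent}.

Regard the projective plane $\PG(2,q)$ as $\F_q^2$ together with its
points at infinity. For $f,a\in\F_q$, let
\[
B_x(f)=(i,\ \alpha+\beta f),
\]
and let $\ell_x(f,a)$ be the projective line through $B_x(f)$ with
slope $a+\gamma_xf$. As $a$ varies, $\ell_x(f,a)$ runs once through the
nonvertical lines on $B_x(f)$. The array has three types of rows. For
each we give the entry in column $x=(i,\alpha,\beta)$.

\medskip\noindent\emph{Type I.}
There is a row $(f,c,P)$ for all $f,c\in\F_q$ and every point $P$ of
$\PG(2,q)$ other than the common point of the vertical lines. If $P$ is
an affine point with first coordinate $i$, the entry is left blank for
now. Otherwise $P\in\ell_x(f,a)$ for exactly one $a$, and the entry is
$(a,fa+c)$.

\medskip\noindent\emph{Type II.}
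There is a row $(j,\mu,c_1,c_2)$ for all $j\in I$ and
$\mu,c_1,c_2\in\F_q$. The entry is $(a,b)$, where
\begin{equation}\label{eq:repair}
a=c_1+\mu\bigl(\beta+(j-i)\gamma_x\bigr),\qquad
b=c_2-\mu\bigl(\alpha+(j-i)a\bigr).
\end{equation}

\noindent\emph{Type III.}
There is a row $(h,\mu,c_1,c_2)$ for all $h\in\{1,2,3\}$ and
$\mu,c_1,c_2\in\F_q$. The entry is $(c_1,c_2+\mu x_h)$, where $x_h$ is
the $h$th coordinate of $x$.

\medskip
The number of rows is $q^2(q^2+q)+sq^3+3q^3$, as required.

Let $x=(i,\alpha,\beta)$ and $y=(j,\alpha',\beta')$ be distinct
columns. We must find a row that has a prescribed symbol $(a,b)$ in
column $x$ and a prescribed symbol $(a',b')$ in column $y$.

Suppose first that $a=a'$, and choose $h$ with $x_h\neq y_h$. The row
of type III with $\mu=(b-b')/(x_h-y_h)$, $c_1=a$ and $c_2=b-\mu x_h$
has the prescribed entries.

Now suppose that $a\neq a'$, and define $f$ and $c$ by
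\[
b=fa+c,\qquad b'=fa'+c.
\]
The nonvertical lines $\ell_x(f,a)$ and $\ell_y(f,a')$ have a common
point $P$. The row $(f,c,P)$ of type I has the prescribed entries
unless one of the two is blank, and this happens only if $P=B_x(f)$ or
$P=B_y(f)$. Interchanging the two columns and their symbols if
necessary, we may therefore assume that $B_y(f)\in\ell_x(f,a)$. This
says that
\begin{equation}\label{eq:incidence}
(\alpha'+\beta'f)-(\alpha+\beta f)=(j-i)(a+\gamma_xf).
\end{equation}
Put $\alpha^*=\alpha+(j-i)a$ and $\beta^*=\beta+(j-i)\gamma_x$. Then
\eqref{eq:incidence} becomes
\begin{equation}\label{eq:key}
\alpha'-\alpha^*=f(\beta^*-\beta').
\end{equation}

We claim that $\beta^*\neq\beta'$. If $i\neq j$, this follows from
\eqref{eq:tangent}, since $(j,\beta')\in T$. If $i=j$, then
$(\alpha^*,\beta^*)=(\alpha,\beta)$, so $\beta^*=\beta'$ and
\eqref{eq:key} would give $x=y$.

Thus we can take the row $(j,\mu,c_1,c_2)$ of type II with
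\[
\mu=\frac{a-a'}{\beta^*-\beta'},\qquad
c_1=a'-\mu\beta',\qquad c_2=b'+\mu\alpha' .
\]
Its entry in column $y$ is $(c_1+\mu\beta',c_2-\mu\alpha')=(a',b')$.
Its entry in column $x$ has first coordinate $c_1+\mu\beta^*=a$. By
\eqref{eq:key}, the second coordinate is
\[
c_2-\mu\alpha^*=b'+\mu f(\beta^*-\beta')=b'+f(a-a')=b .
\]
So all pairs are covered, however the blanks are filled.

It remains to make the array uniform. Fix a column $x$ and a symbol
$(a,b)$. For each $f$, this symbol occurs in the rows $(f,b-fa,P)$ with
$P\in\ell_x(f,a)\setminus\{B_x(f)\}$. Hence it occurs in exactly $q^2$
rows of type I. In types II and III, once the first two parameters are
fixed, the entry is a bijective function of $(c_1,c_2)$. So all symbols
occur equally often. The column has $q^3$ blanks, and we fill them with
$q$ copies of each symbol.
\end{proof}

\subsection{Choosing the tangency set}

The set $T=\{0,1\}\times(\F_q\setminus\{0\})$ is a tangency set: join
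$(0,\beta)$ to $(1,0)$, and join $(1,\beta)$ to $(0,0)$.

\begin{corollary}\label{cor:two}
For every prime power $q$ there is a $\UCA(q^4+6q^3;2q^2-2q,q^2)$.
\end{corollary}

For more columns we choose $T$ at random.

\begin{lemma}\label{lem:random}
If $I\subseteq\F_q$ has $s$ elements and $2^{s-1}\leq q$, then
$I\times\F_q$ contains a tangency set with at least $sq/4$ points.
\end{lemma}

\begin{proof}
Select the points of $I\times\F_q$ independently, each with probability
$1/2$. Let $T$ consist of the selected points that lie on a nonvertical
line with no other selected point. Then $T$ is a tangency set.

A point of $I\times\F_q$ lies on $q$ nonvertical lines. Each of them
contains $s-1$ further points of $I\times\F_q$, and these sets of
further points are disjoint. The probability that each of these sets
contains a selected point is $(1-2^{1-s})^q\leq\exp(-1)<1/2$. Hence the
expected size of $T$ is at least $sq/4$.
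\end{proof}

\begin{corollary}\label{cor:linear}
If $v$ is the square of a prime power and
$v\leq k\leq\frac18v\log_2v$, then
\[
\UCAN(k,v)\leq v^2+9k\sqrt v .
\]
\end{corollary}

\begin{proof}
Let $v=q^2$ and $s=\lceil4k/v\rceil$. Then $s\leq2^{s-1}\leq q$.
Lemma~\ref{lem:random} and Theorem~\ref{thm:con} give a uniform array
with at least $sq^2/4\geq k$ columns. Its excess is
$(s+4)v^{3/2}\leq(4k+5v)\sqrt v$.
\end{proof}

Lemma~\ref{lem:lower} and Corollary~\ref{cor:linear} prove the first
part of Theorem~\ref{thm:main}. When $\F_q$ has a suitable subfield,
the Hermitian curve gives an explicit choice of $T$.

\begin{corollary}\label{cor:hermitian}
If $\sigma$ is a prime power, $q$ is a power of $\sigma^2$, and
$v=q^2$, then $\UCAN(\sigma v,v)\leq v^2+(\sigma^2+4)v^{3/2}$.
\end{corollary}

\begin{proof}
Let $I=\F_{\sigma^2}$ and
\[
T=\{(i,\beta)\in I\times\F_q:\Tr_{q/\sigma}(\beta)=i^{\sigma+1}\},
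\]
so that $|T|=\sigma q$. For $(i,\beta)\in T$, choose $\gamma$ with
$\Tr_{q/\sigma^2}(\gamma)=i^\sigma$. If $d\in I$ is nonzero, then
\[
\Tr_{q/\sigma}(\beta+d\gamma)=i^{\sigma+1}+di^\sigma+d^\sigma i
=(i+d)^{\sigma+1}-d^{\sigma+1}\neq(i+d)^{\sigma+1}.
\]
Thus \eqref{eq:tangent} holds, and Theorem~\ref{thm:con} applies.
\end{proof}

\section{Other alphabet sizes}\label{sec:other}

Symbols can always be deleted from a covering array, but the squares of
prime powers are too sparse for this alone to give the rest of
Theorem~\ref{thm:main}. We therefore allow the two planes in the
construction to have different orders. This costs a logarithmic factor.

\subsection{A construction with two primes}

\begin{theorem}\label{thm:twoprimes}
Let $q$ and $r$ be primes with $q\leq r\leq2q$, and let
$2\leq s\leq q$. Let $T\subseteq\{0,1,\dots,s-1\}\times\F_q$ be a
nonempty tangency set, and put $k=q|T|$ and
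$L=2\lceil\log_2k\rceil+2$. Then for $2\leq v\leq qr$,
\[
\UCAN(k,v)\leq(qr)^2+10s^2Lq^3 .
\]
\end{theorem}

\begin{proof}
We keep the columns and the slopes $\gamma_x$ from the proof of
Theorem~\ref{thm:con}. For $u\in\F_q$, let
$[u]\in\{0,\dots,q-1\}$ be its representative. We first use the $qr$
symbols $(z,b)$ with $z\in\{0,\dots,r-1\}$ and $b\in\F_q$. The
\emph{shadow} of $(z,b)$ is $(a,b)\in\F_q^2$, where $a=z\bmod q$. Since
$r\leq2q$, we have $z=[a]$ or $z=[a]+q$.

Work in $\PG(2,r)$. For $f\in\F_q$ let $B_x(f)=(i,[\alpha+\beta f])$,
and let $\ell_x(f,z)$ be the line through $B_x(f)$ with slope
$z+[\gamma_xf]$. There is a row $(f,c,P)$ of type I for all
$f,c\in\F_q$ and every point $P$ other than the common point of the
vertical lines. Its entry in column $x$ is blank if $P$ is affine with
first coordinate $i$. Otherwise it is $(z,fa+c)$, where
$P\in\ell_x(f,z)$ and $a=z\bmod q$. There are $q^2(r^2+r)$ such rows,
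and in each column every symbol occurs in $qr$ of them.

Suppose that $(z,b)$ and $(z',b')$, with shadows $(a,b)$ and $(a',b')$,
are prescribed in distinct columns $x=(i,\alpha,\beta)$ and
$y=(j,\alpha',\beta')$, and that no row of type I has these entries. We
first find a row that has the right shadows. If $a=a'$, a row of type
III does so.

If $a\neq a'$, put $f=(b-b')/(a-a')$. As before, we may assume that
$B_y(f)\in\ell_x(f,z)$. This means that
\[
[\alpha'+\beta'f]-[\alpha+\beta f]-(j-i)\bigl(z+[\gamma_xf]\bigr)=mr
\]
for an integer $m$. The left side has absolute value less than
$q+|j-i|(r+q)$. Hence $|m|<2s$, and $m=0$ if $i=j$. Reducing modulo $q$
gives \eqref{eq:key}, now with $\alpha^*=\alpha+(j-i)a+mr$.

Accordingly, we take one copy of the rows of type II for each integer
$m$ with $|m|<2s$. In that copy, $\alpha$ is replaced by $\alpha+mr$ in
\eqref{eq:repair} whenever $i\neq j$. The argument that follows
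\eqref{eq:key} applies without change, and gives a row with the right
shadows.

To turn shadows into symbols, take a $\CA(L;k,2)$. One is formed by the
binary digits of $0,\dots,k-1$, their complements, and two constant
rows. Combine each row of shadows with each row of this binary array,
as follows. A shadow $(a,b)$ becomes $([a]+q,b)$ if the binary entry in
its column is $1$ and $[a]+q<r$, and it becomes $([a],b)$ otherwise.
All pairs of symbols are now covered. The number of rows added to those
of type I is
\[
R=L\bigl(s(4s-1)+3\bigr)q^3\leq5s^2Lq^3 .
\]
In each column, every shadow occurs in $R/q^2$ of the added rows. So
the whole array has $N_0=(qr)^2+q^2r+R$ rows, and no symbol occurs more
than $n=qr+R/q^2$ times in a column.

Finally, keep $v$ of the symbols and replace the others by blanks. Let
$n'=\max\{n,\lceil N_0/v\rceil\}$. Add blank rows until there are $n'v$
rows, and fill the blanks so that each symbol occurs $n'$ times in each
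column. The result is a uniform covering array, and
\[
n'v\leq\max\{nqr,\ N_0+qr\}\leq(qr)^2+2R . \qedhere
\]
\end{proof}

\subsection{Products of two primes}

We use two results on primes. The first is due to Jia \cite{jia}. For
small $\varepsilon>0$, the interval $[n,n+n^{1/20+\varepsilon}]$
contains a prime for all but $O(X/\log^2X)$ of the integers
$n\in[X,2X]$. The second is a standard consequence of the
Vinogradov--Korobov zero-free region \cite[Lemma 2]{MR}. For
$|\tau|\leq Y^3$,
\begin{equation}\label{eq:VK}
\sum_{Y<p\leq2Y}p^{-1-\mathrm{i}\tau}
=O\left(\frac{\log Y}{1+|\tau|}+\frac1{\log^2Y}\right),
\end{equation}
where the sum is over primes. The first part of the next lemma follows
from \eqref{eq:VK} by the usual mean square argument for short
intervals, as in \cite{MR}.

\begin{lemma}\label{lem:primes}
Let $\Delta(v)$ be the least nonnegative value of $qr-v$, over all
primes $q,r$ with $q\leq r\leq2q$.
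\begin{enumerate}
\item $\Delta(v)\leq\sqrt v$ for all $v$ outside a set of density zero.
\item $\Delta(v)=O(v^{21/40+\varepsilon})$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $Y$ be large. Let $\nu$ be the measure with
mass $(\log Y)/p$ at $\log(p/Y)$ for each prime $p\in(Y,2Y]$. Let
$\lambda$ be Lebesgue measure on $[0,\log2]$, and let $\phi$ be the
uniform probability density on $[-1/(4Y),0]$. Both measures have total
mass $O(1)$. Their Fourier transforms satisfy
\[
\widehat\nu(\tau)-\widehat\lambda(\tau)=O(1/\log Y)
\qquad\text{for }|\tau|\leq Y^3 .
\]
For $|\tau|\leq\log^3Y$ this follows by partial summation from the
prime number theorem with its classical error term. For larger $|\tau|$
it follows from \eqref{eq:VK} and $|\widehat\lambda(\tau)|\leq2/|\tau|$.

The atoms of $\nu$ are at least $1/(2Y)$ apart, so
\[
\|\nu*\phi\|_2^2=4Y\sum_{Y<p\leq2Y}\frac{\log^2Y}{p^2}=O(\log Y).
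\]
Put $F=\nu*\nu*\phi$ and $G=\lambda*\lambda*\phi$. Then
$\widehat F-\widehat G=(\widehat\nu-\widehat\lambda)
(\widehat\nu+\widehat\lambda)\widehat\phi$, and
$|\widehat\phi(\tau)|\leq8Y/|\tau|$. By Plancherel's theorem,
\[
\|F-G\|_2^2=O\left(\frac{\|(\nu+\lambda)*\phi\|_2^2}{\log^2Y}
+\int_{Y^3}^\infty\frac{Y^2}{\tau^2}\,d\tau\right)
=O\left(\frac1{\log Y}\right).
\]
On the interval $[\log1.4,\log3]$ we have $G\geq1/5$. So $F$ is
positive there outside a set of measure $O(1/\log Y)$.

If $w\in[1.4Y^2,3Y^2]$ and $F(\log(w/Y^2))>0$, then there are primes
$q,r\in(Y,2Y]$ with
\[
w\leq qr\leq w\exp(1/(4Y))\leq w+Y .
\]
For all but $O(Y^2/\log Y)$ of the integers $v\in[1.4Y^2,2.8Y^2]$, the
interval $[v,v+1]$ contains such a $w$, and then
$\Delta(v)\leq Y+1\leq\sqrt v$. Summing over dyadic ranges proves the
first part.

For the second part, let $X=\sqrt v$. As $q$ runs through the primes in
$[0.8X,X]$, the integers $n_q=\lceil v/q\rceil$ are distinct and lie in
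$[X,1.25X+1]$. Their number has order $X/\log X$. So when $v$ is large,
Jia's theorem gives such a $q$ and a prime $r$ with
$n_q\leq r\leq n_q+n_q^{1/20+\varepsilon}$. Then $q\leq r\leq2q$ and
$0\leq qr-v=O(X^{21/20+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bounds in the second and third parts remain. Choose
primes $q\leq r\leq2q$ with $qr=v+\Delta(v)$, and let
$s=\lceil8\kappa\rceil$. For large $v$, Lemma~\ref{lem:random} gives a
tangency set $T\subseteq\{0,\dots,s-1\}\times\F_q$ with
\[
q|T|\geq sq^2/4\geq sqr/8\geq\kappa v .
\]
By Lemma~\ref{lem:primes} we have $\Delta(v)=o(v)$, so $q=O(\sqrt v)$.
Theorem~\ref{thm:twoprimes} now gives
\[
\UCAN(k,v)\leq v^2+O\bigl(v\Delta(v)+v^{3/2}\log v\bigr),
\]
and both bounds follow from Lemma~\ref{lem:primes}.
\end{proof}

\section{Discussion of results}\label{sec:discussion}

Table~\ref{tab:res} collects the bounds. Each entry holds both for
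general and for uniform covering arrays.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lccc}\hline
alphabet size & lower bound & new upper bound & earlier upper bound\\\hline
square of a prime power & $v^{3/2}$ & $v^{3/2}$ & $v^2$\\
almost all $v$ & $v^{3/2}$ & $v^{3/2}\log v$ & $v^2$\\
all large $v$ & $v^{3/2}$ & $v^{1.525+\varepsilon}$ & $v^2$\\\hline
\end{tabular}
\end{center}
\caption{Order of the least excess for $k=\lceil\kappa v\rceil$, with
$\kappa>1$ fixed}\label{tab:res}
\end{table}

We have not settled Conjecture~\ref{conj:uca}, but
Theorem~\ref{thm:main} limits how badly it can fail when
$k=\lceil\kappa v\rceil$. For all $v$,
\[
\UCAN(k,v)=\bigl(1+O(v^{-0.47})\bigr)\CAN(k,v).
\]
When $v$ is the square of a prime power, requiring uniformity changes
the excess itself by at most a constant factor.

Three questions remain. The first is the constant in front of
$v^{3/2}$. For uniform arrays with the parameters $k$ and $v$ of
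Corollary~\ref{cor:two}, it lies between $1/\sqrt2-o(1)$ and $6$. Our
upper bound grows linearly with $\kappa$ while the lower bounds stay
bounded, and we do not know which behaviour is correct.

The second is the range $k=v+o(v)$. The inequality of \cite{KMNNOS}
then allows an excess of order smaller than $v^{3/2}$, whereas the rows
of type I alone already have excess $v^{3/2}$.

The third is higher strength. Fix $t\geq3$. Restricting an array of
strength $t$ to the rows with prescribed symbols in $t-2$ columns gives
an array of strength $2$. So by Lemma~\ref{lem:lower}, an array of
strength $t$ with $\lceil\kappa v\rceil$ columns has at least
$v^t+\Omega(v^{t-1/2})$ rows. It would be interesting to know whether
this order is also attained.

\end{document}
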